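\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\Col}{\textup{Col}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\PFA}{\textup{\textsf{PFA}}}
\newcommand{\AD}{\textup{\textsf{AD}}}
\newcommand{\Det}{\textup{\textsf{Det}}}
\newcommand{\Win}{\textup{\textsf{Win}}}
\newcommand{\rest}{\upharpoonright}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
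\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\gcut}{\textup{\textsf{cut}}}
\newcommand{\gchoose}{\textup{\textsf{choose}}}
\newcommand{\candc}{\textsf{\textup{c\&c}}}

\title{Cut and Choose Determinacy and Generic Strong Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a proper class of supercompact cardinals, Levine obtained a model of $\GCH$ in which the cut and choose game $\G^\candc_{<\lambda}(\B)$ is determined for every complete Boolean algebra $\B$ and every successor cardinal $\lambda$. We prove a converse: $\GCH$ together with this determinacy is equivalent to the generic strong compactness of every such $\lambda^+$ by $<\!\lambda$-closed forcing. With no assumption on cardinal arithmetic, determinacy at a single successor $\lambda$ implies that $\lambda^+$ or $\lambda^{++}$ is generically strongly compact. A conjecture of Levine follows, and determinacy at $\omega_1$ implies $2^{\aleph_0}\le\aleph_2$, the singular cardinals hypothesis, and $\AD^{L(\mathbb R)}$. We show that the second alternative cannot be removed, by constructing a model of $2^{\aleph_0}=\aleph_2$ in which the games of length $\omega_1$ are determined even for partitions of size $\aleph_2$. We also characterize strongly compact cardinals by a positional form of determinacy.
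\end{abstract}

\maketitle

\section{Introduction}

In the cut and choose game, which goes back to Ulam \cite{Ulam}, the player $\gcut$ repeatedly splits a set in two. The player $\gchoose$ keeps one of the halves, and she tries to keep the intersection of her choices large. Whether she can have a winning strategy turned out to be a question about large cardinals. She can win by following a measure, and Silver and Solovay showed that any winning strategy for her yields an inner model with a measurable cardinal (see \cite[Section 2]{HSTW}).

Jech moved the game to complete Boolean algebras, where it measures distributivity \cite{Jech1984}. The role of large cardinals is less visible there, because $\gchoose$ wins on sufficiently closed algebras for a trivial reason. Veli\v{c}kovi\'c showed that a measurable cardinal is needed to separate her winning strategies from those in the descending chain game \cite{Velickovic}. Zapletal used a supercompact cardinal to make her win the game of length $\omega$ on all $\aleph_1$-distributive algebras, and he used square and diamond to obtain the lower bound $o(\kappa)=\kappa^{++}$ for this statement \cite{Zapletal}. Levine recently strengthened Zapletal's consistency result to a determinacy theorem \cite{Levine}. Write $\Det(\lambda)$ if the game with $\lambda$ rounds and no final round is determined on every complete Boolean algebra. Levine collapses a proper class of supercompact cardinals and obtains a model of $\GCH$ with $\Det(\lambda)$ for all successors $\lambda$. He conjectures that the failure of $\Det(\aleph_{\omega+1})$ is consistent relative to $\ZFC$.

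These results leave open how much of the large cardinal hypothesis is present in the conclusion. We show that determinacy gives back the generic embeddings from which it is derived. The obvious attempt, applying determinacy to $\mathcal P(\theta)$ modulo the bounded sets, gives nothing: for regular uncountable $\theta$ the completion of that algebra adds reals \cite{BalcarSimon}, so $\gcut$ wins. We use algebras which destroy stationary sets instead. On these $\gchoose$ cannot imitate a generic filter, and to survive she must produce a uniform ultrafilter.

In Section~\ref{sec-reverse} we prove that $\GCH$ together with $\Det(\lambda)$ for all successors $\lambda$ is \emph{equivalent} to the generic strong compactness of each $\lambda^+$ by $<\!\lambda$-closed forcing. It is also equivalent to $\gchoose$ winning Ulam's game of each such length $\lambda$ on every regular cardinal above $\lambda$ (Theorem~\ref{global}). A single instance $\Det(\lambda)$ already implies in $\ZFC$ that $\lambda^+$ or $\lambda^{++}$ is generically strongly compact (Theorem~\ref{local}), and the argument proves Levine's conjecture. If $\gchoose$ is required to play without memory, then determinacy characterizes actual strong compactness (Theorem~\ref{positional}).

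In Section~\ref{sec-model} we show that Theorem~\ref{local} is sharp by means of a new determinacy theorem. Consistently, $2^{\aleph_0}=\aleph_2$ and the games of length $\omega_1$ are determined on all complete Boolean algebras, even when $\gcut$ may use $\aleph_2$ pieces (Theorem~\ref{wide}).

Generic large cardinals have been characterized by games before, notably by K\"onig \cite{Koenig}, by Holy, Schlicht, Turner and Welch \cite{HSTW}, and by Benhamou and Gitman \cite{BG}. Those characterizations start from a reflection principle, or from a winning strategy in a game that builds an ultrafilter on a set. Our use of stationary reflection to obtain covering comes from Solovay \cite{Solovay} and Ketonen \cite{Ketonen} (see also \cite[Section 7.2]{Goldberg}). Other borrowed ideas are credited where they appear. We do not obtain an inner model with a strongly compact cardinal.

\subsection{Definitions and Notation}

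We refer to \cite{Jech2003,Cummings} for background on forcing and elementary embeddings. Throughout, $\lambda$ is a regular uncountable cardinal. A forcing is \emph{$<\!\lambda$-closed} if descending sequences of length less than $\lambda$ have lower bounds, and \emph{$\lambda$-distributive} if it adds no $\lambda$-sequences of ordinals. We write $\cof(\rho)$ and $\cof(<\!\lambda)$ for the classes of limit ordinals with the indicated cofinalities. A set $S$ \emph{reflects} at $\gamma$ if $\cf(\gamma)>\omega$ and $S\cap\gamma$ is stationary in $\gamma$. A player \emph{wins} a game if that player has a winning strategy.

\begin{definition}
Let $\B$ be a complete Boolean algebra and let $\mu\ge2$ be a cardinal. In the game $\G^\mu_{<\lambda}(\B)$, the player $\gcut$ opens with a nonzero $b\in\B$. In round $\xi<\lambda$ he plays a partition $\seq{a^\xi_v}{v<\mu}$ of $1_\B$, in which zero pieces are allowed, and $\gchoose$ selects some $v_\xi<\mu$. The run is won by $\gchoose$ if
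\[
b\wedge\bigwedge_{\xi<\eta}a^\xi_{v_\xi}\ne0_\B\quad\text{for all }\eta<\lambda.
\]
We write $\G^\candc_{<\lambda}(\B)$ when $\mu=2$, and we consider two statements:
\begin{itemize}
\item $\Det(\lambda)$: the game $\G^\candc_{<\lambda}(\B)$ is determined for every complete $\B$.
\item $\Win(\lambda)$: $\gchoose$ wins $\G^\candc_{<\lambda}(\B)$ for every $\lambda$-distributive complete $\B$.
\end{itemize}
\end{definition}

\begin{definition}
Let $Z$ be a nonempty family of sets. A subfamily $A\subseteq Z$ is \emph{covering} if every subset of $\bigcup Z$ of size less than $\lambda$ is contained in a member of $A$. In \emph{Ulam's game} $\U_\lambda(Z)$ there are $\lambda$ rounds, in each of which $\gcut$ plays a set $A\subseteq Z$ and $\gchoose$ selects $A$ or $Z\setminus A$. The run is won by $\gchoose$ if, for every $\eta<\lambda$, the intersection of her first $\eta$ selections is covering.
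\end{definition}

A regular cardinal $\theta\ge\lambda$ is itself a family of sets, whose covering subfamilies are its unbounded subsets. So in $\U_\lambda(\theta)$ the player $\gchoose$ has to keep the intersection unbounded.

\begin{definition}
A regular cardinal $\kappa$ is \emph{generically strongly compact by $<\!\lambda$-closed forcing} if, for every set $I$, some $<\!\lambda$-closed forcing adds an elementary embedding $j:V\to M$ with $M$ transitive and with critical point $\kappa$, for which there is $Y\in M$ with $j[I]\subseteq Y$ and $|Y|^M<j(\kappa)$.
\end{definition}

\section{Reversing a Theorem of Levine}\label{sec-reverse}

\subsection{Closed Forcing and the Existence of Winning Strategies}

It is convenient to treat both kinds of games at once.

\begin{definition}
A \emph{$\lambda$-problem} on a nonempty set $I$ with $\mu$ values is a nonempty family $\A$ of partial functions from $I$ to $\mu$, each of size less than $\lambda$, which is closed under restrictions. A \emph{solution on $J\subseteq I$} is a function $f:J\to\mu$ such that $f\rest e\in\A$ for all $e\in[J]^{<\lambda}$. A \emph{solution} is a solution on $I$.

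In round $\xi<\lambda$ of the game $\Gamma(\A)$, the player $\gcut$ names some $i_\xi\in I$ and $\gchoose$ answers with some $v_\xi<\mu$. The run is won by $\gchoose$ if $\{(i_\xi,v_\xi)\mid\xi<\eta\}\in\A$ for all $\eta<\lambda$.
\end{definition}

The next lemma is an abstract form of known arguments; see \cite[Sections 2 and 3]{HSTW} and the preservation lemma of \cite{Levine}.

\begin{lemma}\label{basic}
Let $\A$ be a $\lambda$-problem on $I$.
\begin{enumerate}
\item $\gchoose$ wins $\Gamma(\A)$ if and only if $\A$ has a solution in some $<\!\lambda$-closed forcing extension.
\item If there is no solution on some $J\in[I]^{\le\lambda}$, then $\gcut$ wins $\Gamma(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is a winning strategy for $\gchoose$. Force with $\Col(\lambda,I)$ and let $\gcut$ play the generic enumeration of $I$. Its proper initial segments are in $V$, so $\sigma$ applies to them. Every small subset of $I$ is enumerated before some stage below $\lambda$, so the answers form a solution.

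Conversely, suppose that a condition $p$ in a $<\!\lambda$-closed poset forces $\dot f$ to be a solution. Then $\gchoose$ builds a descending sequence of conditions $p_\xi\le p$ and answers so that $p_\xi\Vdash\dot f(i_\xi)=v_\xi$. For $\eta<\lambda$, a lower bound of $\seq{p_\xi}{\xi<\eta}$ forces that her first $\eta$ answers form a restriction of $\dot f$. Hence they form a member of $\A$.

For (2), $\gcut$ enumerates $J$.
\end{proof}

After the opening move $b$, the game $\G^\mu_{<\lambda}(\B)$ is $\Gamma(\A_b)$, where $I$ is the set of partitions indexed by $\mu$ and $\A_b$ consists of the small selections whose meet with $b$ is nonzero. If every $\Gamma(\A_b)$ is determined, then so is $\G^\mu_{<\lambda}(\B)$. Ulam's game is likewise of the form $\Gamma(\A)$.

Work in a $<\!\lambda$-closed extension, and let $\B$ be a complete Boolean algebra of $V$. An ultrafilter $U$ on $\B$ is \emph{$<\!\lambda$-complete} if $\bigwedge X\in U$ whenever $X\subseteq U$ and $|X|<\lambda$. This makes sense because such sets $X$ belong to $V$. An ultrafilter on $\mathcal P(Z)^V$ is \emph{fine} if it contains $\{x\in Z\mid i\in x\}$ for every $i\in\bigcup Z$. For $\mu=2$, the elements selected by a solution of $\A_b$ form a $<\!\lambda$-complete ultrafilter containing $b$, and every such ultrafilter gives a solution. In the same way, solutions for $\U_\lambda(Z)$ correspond to fine $<\!\lambda$-complete ultrafilters on $\mathcal P(Z)^V$. We use these translations freely.

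\begin{lemma}\label{cut-loses}
If $\B$ adds no new function from $\lambda$ to $\mu$, then $\gcut$ does not win $\G^\mu_{<\lambda}(\B)$. Hence $\Det(\lambda)$ implies $\Win(\lambda)$.
\end{lemma}

\begin{proof}
Given a strategy for $\gcut$, force below its opening move and let $\gchoose$ select the pieces in the generic filter. The sequence of her answers belongs to $V$, as do its initial segments. All the relevant meets are in the generic filter, so this run defeats the strategy.
\end{proof}

The following is essentially Levine's determinacy argument.

\begin{proposition}\label{forward}
Suppose that $\lambda=\tau^+$ and that $\lambda^+$ is generically strongly compact by $<\!\lambda$-closed forcing. Then $2^\tau=\lambda$, and $\Gamma(\A)$ is determined for every $\lambda$-problem $\A$ with at most $\lambda$ values.
\end{proposition}

\begin{proof}
Let $\A$ be such a problem on $I$, and take $j:V\to M$ and $Y$ for $I$. We may assume that $Y\subseteq j(I)$. Note that $|Y|^M\le\lambda=j(\lambda)$. If $\gcut$ does not win, then there is a solution on every $J\in[I]^{\le\lambda}$, so in $M$ there is a solution $g$ of $j(\A)$ on $Y$. Let $f(i)=g(j(i))$. If $e\in[I]^{<\lambda}$, then $f\rest e\in V$ and $j(f\rest e)=g\rest j(e)\in j(\A)$. Thus $f$ is a solution of $\A$, and $\gchoose$ wins by Lemma~\ref{basic}.

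Suppose that $h:\lambda^+\to\mathcal P(\tau)$ is injective. The set $x=j(h)(\lambda^+)$ belongs to $V$ by closure, and $j(x)=x$. By elementarity $x=h(\alpha)$ for some $\alpha<\lambda^+$. Then $j(h)(\alpha)=x$, contradicting the injectivity of $j(h)$.
\end{proof}

\subsection{Ulam's Game and a Theorem of Ketonen}

Ketonen reduced strong compactness to the existence of uniform ultrafilters on regular cardinals. We need a version of his theorem for winning strategies.

\begin{theorem}\label{ketonen}
For every cardinal $\kappa\ge\lambda$, the following are equivalent:
\begin{enumerate}
\item $\gchoose$ wins $\U_\lambda(\theta)$ for every regular $\theta>\kappa$;
\item $\gchoose$ wins $\U_\lambda([I]^{\le\kappa})$ for every set $I$.
\end{enumerate}
\end{theorem}

The ultrafilters at our disposal live in extensions where $\theta$ may be collapsed, so we work with stationary sets that survive there.

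\begin{definition}
Let $\theta>\lambda$ be regular. A set $S\subseteq\theta\cap\cof(<\!\lambda)$ is \emph{$\lambda$-robust} if it is stationary in $\theta$ in every $<\!\lambda$-closed forcing extension.
\end{definition}

\begin{fact}[Baumgartner, Shelah; see \cite{Eisworth}]\label{robust}
Let $\theta>\lambda$ be regular and let $S\subseteq\theta\cap\cof(\rho)$ be stationary, where $\rho<\lambda$. If $\rho=\omega$, or if $\theta=\lambda^+$ and $\lambda^{<\lambda}=\lambda$, then $S$ is $\lambda$-robust.
\end{fact}

\begin{lemma}\label{catch}
Let $S\subseteq\theta$ be $\lambda$-robust, and let $h:\theta\to\theta$ belong to a $<\!\lambda$-closed extension. Then there are $\delta\in S$ and a cofinal $X\subseteq\delta$ with $|X|<\lambda$ and $h[X]\subseteq\delta$.
\end{lemma}

\begin{proof}
In the extension, $\theta$ has uncountable cofinality. Take an increasing continuous sequence $\seq{\beta_\xi}{\xi<\cf(\theta)}$ cofinal in $\theta$ with $h(\beta_\xi)<\beta_{\xi+1}$. There is a limit $\eta$ with $\delta=\beta_\eta\in S$. Let $X$ be a cofinal subset of $\{\beta_\xi\mid\xi<\eta\}$ of size $\cf(\delta)$.
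\end{proof}

\begin{lemma}\label{reflection}
Suppose that $\theta>\lambda$ is regular and that $\gchoose$ wins $\U_\lambda(\theta)$. Let $\seq{S_i}{i\in I}$ be $\lambda$-robust subsets of $\theta$, and put
\[
x_\gamma=\{i\in I\mid S_i\text{ reflects at }\gamma\},\qquad Z=\{x_\gamma\mid\gamma<\theta\}.
\]
Then $\bigcup Z=I$ and $\gchoose$ wins $\U_\lambda(Z)$. In particular, any fewer than $\lambda$ of the sets $S_i$ reflect at a common point.
\end{lemma}

\begin{proof}
In a $<\!\lambda$-closed extension, let $U$ be a $<\!\lambda$-complete ultrafilter on $\mathcal P(\theta)^V$ which contains no bounded set. The functions from $\theta$ to $\theta$ in $V$ are well-ordered modulo $U$, because $U$ is closed under countable intersections. Let $f$ be least among those which are not bounded on any set in $U$; the identity is one such function. By minimality, $f(\alpha)$ is a limit ordinal for $U$-almost all $\alpha$.

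We claim that each $S_i$ reflects at $f(\alpha)$ for almost all $\alpha$. Otherwise we can choose in $V$, for all $\alpha$ in some set in $U$, a closed unbounded $C_\alpha\subseteq f(\alpha)$ disjoint from $S_i$. (If $f(\alpha)$ has cofinality $\omega$, take a cofinal $\omega$-sequence of successor ordinals.) For each $\beta<\theta$, the function $\alpha\mapsto\min(C_\alpha\setminus(\beta+1))$ is defined and below $f$ almost everywhere. So there is $h(\beta)<\theta$ such that
\[
A_\beta=\{\alpha\mid C_\alpha\cap(\beta,h(\beta))\ne\emptyset\}\in U.
\]
Take $\delta\in S_i$ and $X$ from Lemma~\ref{catch}. By completeness there is $\alpha\in\bigcap_{\beta\in X}A_\beta$ with $f(\alpha)>\delta$. Then $C_\alpha$ is unbounded in $\delta$, so $\delta\in C_\alpha\cap S_i$, a contradiction.

By the claim, $\bigcup Z=I$ and the image of $U$ under $\alpha\mapsto x_{f(\alpha)}$ is a fine $<\!\lambda$-complete ultrafilter on $\mathcal P(Z)^V$. Now apply Lemma~\ref{basic}.
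\end{proof}

\begin{proof}[Proof of Theorem~\ref{ketonen}]
For (2)$\Rightarrow$(1), take the image of a fine ultrafilter on $[\theta]^{\le\kappa}$ under $y\mapsto\sup(y)+1$.

Assume (1), and call $I$ \emph{good} if $\gchoose$ wins $\U_\lambda([I]^{\le\kappa})$. If $|I|\le\kappa$, then $I$ is good, since she can always select the piece that has $I$ as an element. If $I$ is good and $J\subseteq I$, then $J$ is good, as one sees from the map $y\mapsto y\cap J$. It therefore suffices to show by induction that every regular $\theta>\kappa$ is good.

Apply Lemma~\ref{reflection} to pairwise disjoint stationary sets $S_i\subseteq\theta\cap\cof(\omega)$, for $i<\theta$. We get a winning strategy $\sigma$ for $\gchoose$ in $\U_\lambda(Z)$, where $\bigcup Z=\theta$. A club in $\gamma$ meets $S_i$ for each $i\in x_\gamma$, so $|x_\gamma|\le\cf(\gamma)$. Thus every $x\in Z$ is good by the induction hypothesis. Fix a witnessing strategy $\sigma_x$ for each $x\in Z$.

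In $\U_\lambda([\theta]^{\le\kappa})$, the player $\gchoose$ runs all of these strategies at once. When $\gcut$ plays $A$, she passes $A\cap[x]^{\le\kappa}$ to $\sigma_x$ for every $x\in Z$. Let $A^*$ be the set of $x$ for which $\sigma_x$ selects this piece. She passes $A^*$ to $\sigma$, and she selects $A$ exactly when $\sigma$ selects $A^*$.

Fix $\eta<\lambda$ and $e\in[\theta]^{<\lambda}$. Some $x\supseteq e$ lies in all of the first $\eta$ selections of $\sigma$. For this $x$, the first $\eta$ selections of $\sigma_x$ are the intersections of her own selections with $[x]^{\le\kappa}$. Since $\sigma_x$ is winning, some $y\supseteq e$ lies in all of them. So her strategy is winning.
\end{proof}

\begin{corollary}\label{embedding}
Let $\lambda$ be a successor cardinal, and suppose that $\gchoose$ wins $\U_\lambda(\theta)$ for every regular $\theta\ge\lambda^{++}$. If she also wins $\U_\lambda(\lambda^+)$, then $\lambda^+$ is generically strongly compact by $<\!\lambda$-closed forcing. Otherwise $\lambda^{++}$ is.
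\end{corollary}

\begin{proof}
Let $\kappa=\lambda$ in the first case and $\kappa=\lambda^+$ in the second. Fix a set $I$, which we may assume includes $\kappa^+$. By Theorem~\ref{ketonen}, a $<\!\lambda$-closed extension contains a fine $<\!\lambda$-complete ultrafilter on $\mathcal P([I]^{\le\kappa})^V$. The ultrapower of $V$, formed with functions in $V$, is well-founded by countable completeness. Let $j:V\to M$ be the resulting embedding, and let $Y$ be represented by the identity. Then $j[I]\subseteq Y$ and $|Y|^M\le j(\kappa)$. In particular $j[\kappa^+]$ is bounded in $j(\kappa^+)$, so $j$ moves $\kappa^+$.

By completeness $j$ fixes every ordinal below $\lambda$. If $\lambda=\tau^+$, then $j(\lambda)=(\tau^+)^M\le\lambda$, because $\lambda$ remains a cardinal. The critical point is a cardinal of $V$, so it is $\lambda^+$ or $\kappa^+$. If it is $\lambda^+$, then the ultrafilter $\{A\in\mathcal P(\lambda^+)^V\mid\lambda^+\in j(A)\}$ shows that we are in the first case. Hence the critical point is $\kappa^+$ in both cases.
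\end{proof}

\subsection{Shooting Clubs and a Conjecture of Levine}

We now pass from games on complete Boolean algebras to games on sets.

\begin{theorem}\label{local}
If $\Win(\lambda)$ holds, and in particular if $\Det(\lambda)$ holds, then $\gchoose$ wins $\U_\lambda(\theta)$ for every regular $\theta\ge\lambda^{++}$. If moreover $\lambda$ is a successor cardinal, then $\lambda^+$ or $\lambda^{++}$ is generically strongly compact by $<\!\lambda$-closed forcing.
\end{theorem}

The algebras that we use shoot a club through the complement of a stationary set, as in \cite{AbrahamShelah} and \cite[Section 3]{Levine}. The following condition makes them distributive without any approachability hypothesis.

\begin{definition}
Let $\theta>\lambda$ be regular and let $F:{}^{<\lambda}\theta\to\theta$. An increasing continuous sequence $\seq{\delta_\xi}{\xi<\lambda}$ in $\theta$ is \emph{$F$-fast} if $\delta_{\xi+1}>F(\seq{\delta_\zeta}{\zeta\le\xi})$ for all $\xi<\lambda$. A set $S\subseteq\theta$ is \emph{$\lambda$-avoidable} if for every such $F$ there is an $F$-fast sequence with $\delta_\eta\notin S$ for all limit $\eta<\lambda$.
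\end{definition}

\begin{lemma}\label{avoidable}\leavevmode
\begin{enumerate}
\item For every regular $\theta\ge\lambda^{++}$ there is a $\lambda$-avoidable stationary subset of $\theta\cap\cof(\omega)$.
\item Suppose that $\lambda^{<\lambda}=\lambda$. If $S\subseteq\lambda^+$ fails to reflect at stationarily many points of $\lambda^+\cap\cof(\lambda)$, then $S$ is $\lambda$-avoidable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take pairwise disjoint stationary sets $S_i\subseteq\theta\cap\cof(\omega)$ for $i<\lambda^+$. Suppose that for each $i$ a function $F_i$ witnesses that $S_i$ is not $\lambda$-avoidable. The pointwise supremum $F$ of these functions takes values below $\theta$. Build any $F$-fast sequence. It is $F_i$-fast for every $i$, so each of the $\lambda^+$ disjoint sets $S_i$ contains one of its $\lambda$ terms. This is impossible.

For (2), fix $F$. As $\lambda^{<\lambda}=\lambda$, there are club many $\delta<\lambda^+$ such that $F[{}^{<\lambda}\gamma]\subseteq\delta$ for all $\gamma<\delta$. Take such a $\delta$ of cofinality $\lambda$ with a club $C\subseteq\delta$ disjoint from $S$. Sequences in $\delta$ of length less than $\lambda$ are bounded in $\delta$, so an $F$-fast sequence can be built inside $C$ by recursion.
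\end{proof}

For $S\subseteq\theta\cap\cof(<\!\lambda)$, let $\P_S$ consist of the nonempty closed bounded subsets of $\theta$ which are disjoint from $S$, ordered by end-extension. Let $\B_S$ be its regular open algebra, and let $\dot C$ name the union of the generic filter. A condition can be extended by any larger successor ordinal, so $\dot C$ is forced to be closed and unbounded in $\theta$.

\begin{lemma}\label{main-lemma}
Let $\theta>\lambda$ be regular, and let $S\subseteq\theta$ be $\lambda$-robust and $\lambda$-avoidable.
\begin{enumerate}
\item $\B_S$ is $\lambda$-distributive.
\item Suppose that a $<\!\lambda$-closed extension of $V$, possibly $V$ itself, contains a $<\!\lambda$-complete ultrafilter on $\B_S$. Then it contains a $<\!\lambda$-complete ultrafilter on $\mathcal P(\theta)^V$ with no bounded member.
\end{enumerate}
Consequently, $\Win(\lambda)$ implies that $\gchoose$ wins $\U_\lambda(\theta)$.
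\end{lemma}

\begin{proof}
(1) Fix $p\in\P_S$ and dense open sets $D_\xi$ for $\xi<\lambda$. By recursion on $\xi$ we assign conditions to some of the sequences $s=\seq{\delta_\zeta}{\zeta\le\xi}$ in $\theta$. If possible, choose $p_s\in D_\xi$ with $\max p_s>\delta_\xi$ which extends $p$ and all conditions assigned to proper initial segments of $s$. Let $F(s)=\max p_s$ if $p_s$ is defined, and let $F$ be $0$ elsewhere.

Take an $F$-fast sequence $\seq{\delta_\xi}{\xi<\lambda}$ whose limit terms avoid $S$. We check by induction that $\seq{\delta_\zeta}{\zeta\le\xi}$ is assigned a condition $p_\xi$, which then satisfies $\delta_\xi<\max p_\xi<\delta_{\xi+1}$. This is clear at $0$ and at successors. At a limit $\eta$, the set $\bigcup_{\xi<\eta}p_\xi\cup\{\delta_\eta\}$ is a condition below all earlier ones, so $p_\eta$ is defined. Finally, $\delta=\sup_{\xi<\lambda}\delta_\xi$ is below $\theta$ and has cofinality $\lambda$, so $\delta\notin S$. Therefore $\bigcup_{\xi<\lambda}p_\xi\cup\{\delta\}$ is an extension of $p$ which lies in every $D_\xi$.

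(2) Let $U$ be the given ultrafilter. For $\beta<\theta$, put
\[
U_\beta=\bigl\{A\in\mathcal P(\theta)^V\bigm|\|\min(\dot C\setminus(\beta+1))\in\check A\|\in U\bigr\}.
\]
This is the preimage of $U$ under a complete homomorphism in $V$, so it is a $<\!\lambda$-complete ultrafilter. Suppose that every $U_\beta$ has a bounded member. Then there is $h:\theta\to\theta$ such that for every $\beta$,
\[
a_\beta=\|\dot C\cap(\beta,h(\beta))\ne\emptyset\|\in U.
\]
Take $\delta\in S$ and $X$ from Lemma~\ref{catch}. The element $\bigwedge_{\beta\in X}a_\beta$ is in $U$, so it is nonzero. It forces that $\delta$ is a limit point of $\dot C$, and hence that $\delta\in\dot C\cap S$. This is a contradiction.

The last assertion follows from (1), (2) and both directions of Lemma~\ref{basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\theta\ge\lambda^{++}$ be regular. The set given by Lemma~\ref{avoidable}(1) is $\lambda$-robust by Fact~\ref{robust}, so Lemma~\ref{main-lemma} applies. The second assertion is Corollary~\ref{embedding}.
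\end{proof}

\begin{corollary}\label{consequences}
Assume $\Det(\lambda)$.
\begin{enumerate}
\item If $\theta\ge\lambda^{++}$ is regular, then any fewer than $\lambda$ stationary subsets of $\theta\cap\cof(\omega)$ reflect at a common point.
\item $\AD$ holds in $L(\mathbb R)$.
\item If $\lambda=\tau^+$, then $\theta^\tau=\theta$ for every regular $\theta>\lambda$. In particular $2^\tau\le\tau^{++}$, and if $\lambda=\omega_1$, then the singular cardinals hypothesis holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Theorem~\ref{local} and Lemma~\ref{reflection}. It implies that $\square_\kappa$ fails for every $\kappa>\lambda$. Steel proved that the failure of $\square_\kappa$ at a singular strong limit $\kappa$ implies $\AD^{L(\mathbb R)}$ \cite{Steel}, and this gives (2).

For (3), suppose first that $\lambda^{++}$ injects into ${}^\tau2$. By asking for the $\tau$ coordinates, $\gcut$ could then leave at most one point in $\U_\lambda(\lambda^{++})$. Hence $2^\tau\le\lambda^+$, and so $(\lambda^+)^\tau=\lambda^+$. We continue by induction on regular $\theta\ge\lambda^{++}$. Every member of $[\theta]^{\le\tau}$ is included in one of the $\theta$ sets $x_\gamma$ from the proof of Theorem~\ref{ketonen}. Each $x_\gamma$ has at most $\max(\cf(\gamma),\lambda^+)^\tau\le\theta$ subsets of size at most $\tau$, so $\theta^\tau=\theta$. The final assertion follows by Silver's theorem that the singular cardinals hypothesis can first fail only at cofinality $\omega$.
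\end{proof}

In $L$, therefore, $\Det(\lambda)$ fails for every regular uncountable $\lambda$. The case $\lambda=\aleph_{\omega+1}$ proves \cite[Conjecture 1]{Levine}.

The same algebras detect actual strong compactness. A \emph{tactic} for $\gchoose$ is a strategy which depends only on the opening move and the partition just played.

\begin{theorem}\label{positional}
A regular uncountable cardinal $\lambda$ is strongly compact if and only if, for every complete Boolean algebra $\B$, either $\gcut$ has a winning strategy or $\gchoose$ has a winning tactic in $\G^\candc_{<\lambda}(\B)$.
\end{theorem}

\begin{proof}
A winning tactic is the same thing as a choice of a solution of $\A_b$, in $V$, for each nonzero $b$. Suppose that $\lambda$ is strongly compact and that $\gcut$ does not win. By Lemma~\ref{basic}(2), $\A_b$ has a solution on each $J\in[I]^{<\lambda}$. The limit of these along a fine $<\!\lambda$-complete ultrafilter on $[I]^{<\lambda}$ is a solution.

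Conversely, assume the dichotomy. By Lemmas \ref{cut-loses}, \ref{avoidable}(1) and \ref{main-lemma}, every regular $\theta\ge\lambda^{++}$ carries a uniform $<\!\lambda$-complete ultrafilter. For regular $\rho$, every uniform ultrafilter on $\rho^+$ has an image which is a uniform ultrafilter on $\rho$ \cite{KunenPrikry}. So $\lambda^+$ and $\lambda$ also carry uniform $<\!\lambda$-complete ultrafilters. By Ketonen's theorem \cite{Ketonen}, the existence of such ultrafilters on all regular $\theta\ge\lambda$ implies that $\lambda$ is strongly compact.
\end{proof}

\subsection{Determinacy at Every Successor Cardinal}

Proposition~\ref{forward} and Theorem~\ref{local} are one cardinal apart. For the theory of Levine's model this gap closes.

\begin{theorem}\label{global}
The following are equivalent, where $\lambda$ ranges over all uncountable successor cardinals:
\begin{enumerate}
\item $\GCH$ holds, and $\Det(\lambda)$ holds for all $\lambda$.
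\item $\GCH$ holds, and $\Win(\lambda)$ holds for all $\lambda$.
\item For all $\lambda$ and all regular $\theta>\lambda$, $\gchoose$ wins Ulam's game $\U_\lambda(\theta)$.
\item For all $\lambda$, the cardinal $\lambda^+$ is generically strongly compact by $<\!\lambda$-closed forcing.
\item $\GCH$ holds, and for all $\lambda$, the game $\Gamma(\A)$ is determined for every $\lambda$-problem $\A$ with at most $\lambda$ values.
\end{enumerate}
\end{theorem}

What is missing so far is an avoidable stationary subset of $\lambda^+$, where the counting argument of Lemma~\ref{avoidable}(1) does not apply. We use the games of length $\lambda^+$ to reflect such a set down from $\lambda^{++}$. The idea of reflecting a pair of sets of different cofinalities comes from Jech and Shelah's work on full reflection \cite{JechShelah}.

\begin{lemma}\label{step-down}
If $\lambda^{<\lambda}=\lambda$, $2^\lambda=\lambda^+$ and $\Win(\lambda^+)$ holds, then there is a $\lambda$-avoidable stationary subset of $\lambda^+\cap\cof(\omega)$.
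\end{lemma}

\begin{proof}
Let $\theta=\lambda^{++}$, and take $\lambda^+$ pairwise disjoint stationary subsets of $\theta\cap\cof(\omega)$. At most $\lambda$ of them reflect at any given point of cofinality $\lambda$. A union of $\lambda^+$ nonstationary subsets of $\theta$ is nonstationary. So one of our sets, say $S$, reflects at no point of some stationary $T\subseteq\theta\cap\cof(\lambda)$. Since $(\lambda^+)^{<\lambda^+}=\lambda^+$, both $S$ and $T$ are $\lambda^+$-robust by Fact~\ref{robust}.

We claim that $S$ and $T$ reflect at a common point. If not, then one of them fails to reflect at stationarily many points of $\theta\cap\cof(\lambda^+)$. We now apply the earlier lemmas with $\lambda^+$ in place of $\lambda$. By Lemma~\ref{avoidable}(2) that set is $\lambda^+$-avoidable, so by Lemma~\ref{main-lemma} $\gchoose$ wins $\U_{\lambda^+}(\theta)$. By Lemma~\ref{reflection}, $S$ and $T$ reflect at a common point after all.

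Let $\gamma<\theta$ be such a point. As $T\subseteq\cof(\lambda)$ is stationary in $\gamma$, we have $\cf(\gamma)>\lambda$, and so $\cf(\gamma)=\lambda^+$. Fix an increasing, continuous and cofinal $e:\lambda^+\to\gamma$. Let $S'$ and $T'$ be the sets of limit ordinals which $e$ maps into $S$ and $T$ respectively. Then $S'\subseteq\cof(\omega)$ and $T'\subseteq\cof(\lambda)$ are stationary in $\lambda^+$, and $S'$ reflects at no point of $T'$. By Lemma~\ref{avoidable}(2), $S'$ is $\lambda$-avoidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
The implication (1)$\Rightarrow$(2) is Lemma~\ref{cut-loses}. For (2)$\Rightarrow$(3), use Theorem~\ref{local} when $\theta\ge\lambda^{++}$, and use Lemmas \ref{step-down} and \ref{main-lemma} when $\theta=\lambda^+$. Corollary~\ref{embedding} gives (3)$\Rightarrow$(4), Proposition~\ref{forward} gives (4)$\Rightarrow$(5), and (1) is a special case of (5).
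\end{proof}

These statements imply Rado's Conjecture, that every nonspecial tree has a nonspecial subtree of size $\aleph_1$. Indeed, by (4), a tree whose subtrees of size $\aleph_1$ are special becomes special in a countably closed extension. Todor\v{c}evi\'c showed that countably closed forcing does not specialize nonspecial trees \cite{Todorcevic}.

\section{Determinacy without the Continuum Hypothesis}\label{sec-model}

\subsection{A Model with Wider Determined Games}

By Proposition~\ref{forward}, the generic strong compactness of $\omega_2$ by countably closed forcing implies $\CH$. The next theorem therefore shows that $\lambda^{++}$ cannot be omitted from Theorem~\ref{local}. It also shows that the bound on the continuum in Corollary~\ref{consequences} is optimal.

\begin{theorem}\label{wide}
Suppose that $\PFA$ holds and that $\delta$ is supercompact. There is a countably closed, $\omega_1$-distributive forcing extension in which $2^{\aleph_0}=\aleph_2$ and $\Gamma(\A)$ is determined for every $\omega_1$-problem $\A$ with at most $\aleph_2$ values. In particular, $\G^\mu_{<\omega_1}(\B)$ is determined there for every complete Boolean algebra $\B$ and every $\mu\le\aleph_2$.
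\end{theorem}

The hypothesis is consistent relative to two supercompact cardinals. The plan is to give $\gcut$ a winning strategy in every problem of size $\aleph_2$ which $\gchoose$ does not win. We do so by an iteration modelled on Magidor's iteration for full reflection \cite{Magidor}. Reflection of this kind was used to determine Ehrenfeucht--Fra\"iss\'e games on structures of size $\aleph_2$ in \cite{MSV,HSV}. To prove distributivity without $\CH$, we use Baumgartner's method of collapsing and specializing \cite{Baumgartner}.

\begin{fact}\label{pfa-facts}\leavevmode
\begin{enumerate}
\item If a tree has no uncountable chain, then some c.c.c.\ poset adds a function from it to $\omega$ which is injective on chains \cite{BMR}.
\item $\PFA$ implies $2^{\aleph_0}=\aleph_2$ (Todor\v{c}evi\'c, Veli\v{c}kovi\'c; see \cite[Chapter 31]{Jech2003}).
\item Assume $\PFA$. Let $\Q$ be proper, $p\in\Q$, $\chi$ a large regular cardinal, and $x\in H(\chi)$. Then there are $N\prec H(\chi)$ of size $\aleph_1$ with $\omega_1\cup\{\Q,p,x\}\subseteq N$, and a filter on $\Q\cap N$ which contains $p$ and meets every dense subset of $\Q$ in $N$ (see \cite[proof of Theorem 2.53]{Woodin}).
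\end{enumerate}
\end{fact}

Assume the hypothesis of Theorem~\ref{wide}, and fix an enumeration $\seq{c_\xi}{\xi<\omega_2}$ of the countable partial functions from $\omega_2$ to $\omega_2$. The following definitions make sense in every $\omega_1$-distributive extension.

A \emph{small problem} is an $\omega_1$-problem on $\omega_2$ with $\omega_2$ values. For a small problem $\A$, let $E(\A)$ be the set of $\gamma\in\omega_2\cap\cof(\omega_1)$ for which there is $f:\gamma\to\gamma$ such that every countable restriction of $f$ is included in some $c_\xi\in\A$ with $\xi<\gamma$. Note that $E(\A)$ is unchanged by further $\omega_1$-distributive forcing. Let $\mathbb C(\A)$ be the poset of closed bounded subsets of $\omega_2$ which are disjoint from $E(\A)$, ordered by end-extension. It is countably closed, since $E(\A)\subseteq\cof(\omega_1)$.

\begin{lemma}\label{cut-wins}
If $E(\A)$ is nonstationary, then $\gcut$ wins $\Gamma(\A)$.
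\end{lemma}

\begin{proof}
Let $C$ be a club disjoint from $E(\A)$. As long as $\gchoose$ has not lost, $\gcut$ builds an increasing continuous sequence $\seq{\gamma_\eta}{\eta<\omega_1}$ in $C$. After round $\eta$, the moves so far form some function $c_\xi\in\A$. He takes $\gamma_{\eta+1}$ above $\xi$ and above all ordinals played so far. By the usual bookkeeping, he arranges to name every ordinal below each $\gamma_\eta$ in some round. If $\gchoose$ never lost, then her answers would witness that $\sup_{\eta<\omega_1}\gamma_\eta$ belongs to $E(\A)$. But this ordinal is in $C$.
\end{proof}

Define an iteration $\seq{\P_\alpha,\dot\Q_\beta}{\alpha\le\delta,\ \beta<\delta}$ with supports of size at most $\aleph_1$. Here and in the next proof, $\omega_2$ always means $\omega_2^V$.

If $\beta$ is even, then $\dot\Q_\beta$ names $\Col(\omega_2,\omega_2+\beta)$. If $\beta$ is odd, then $\dot\Q_\beta$ names $\mathbb C(\dot\A_\beta)$, where $\dot\A_\beta$ is forced to be a small problem which $\gchoose$ does not win. We use a bookkeeping function which presents every nice $\P_\alpha$-name for a small problem, for $\alpha<\delta$, at some odd stage $\beta\ge\alpha$. We let $\dot\A_\beta$ name the problem presented if $\gchoose$ does not win it, and the problem $\{\emptyset\}$ otherwise. Every $\P_\alpha$ is countably closed, as are the tails of the iteration.

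\begin{lemma}\label{distributive}
For every $\alpha\le\delta$, the poset $\P_\alpha$ is $\omega_1$-distributive.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Fix $p\in\P_\alpha$ and a sequence $\seq{D_\xi}{\xi<\omega_1}$ of dense open sets.

Let $e:\omega_1\to\omega_2$ be the surjection added by forcing with $\Col(\omega_1,\omega_2)$ after $\P_\alpha$. In this extension, for odd $\beta<\alpha$, let $T_\beta$ be the tree of all $t\in{}^{<\omega_1}\omega_2$ such that
\[
\{(e(\xi),t(\xi))\mid\xi\in\dom(t)\}\in\A_\beta.
\]
An uncountable chain in $T_\beta$ would give a solution of $\A_\beta$ in a countably closed extension of $V^{\P_\beta}$. This is excluded by Lemma~\ref{basic}. So the disjoint union of these trees has no uncountable chain. Let $\dot{\mathbb S}$ name a c.c.c.\ poset which specializes it. Then
\[
\Q=\P_\alpha*\Col(\omega_1,\omega_2)*\dot{\mathbb S}
\]
is proper.

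Apply Fact~\ref{pfa-facts}(3) to get a model $N$, containing the iteration, the enumeration $\seq{c_\xi}{\xi<\omega_2}$ and the other objects and names above, and a filter $g\subseteq\Q\cap N$ containing $p$. Let $\gamma=N\cap\omega_2$, which is an ordinal. The filter $g$ decides every proper initial segment of $\dot e$. In this way it gives a function $\bar e:\omega_1\to\gamma$ with $\bar e\rest\eta\in N$ for all $\eta<\omega_1$.

For $r\in\Q$, the expressions $r\rest\beta$ and $r(\beta)$ refer to the $\P_\alpha$-part of $r$. For $\beta\in N\cap\alpha$, put
\[
g_\beta=\{d\in N\mid r\rest\beta\Vdash r(\beta)=\check d\text{ for some }r\in g\}.
\]
Conditions of $\dot\Q_\beta$ are forced to lie in $V$ by the induction hypothesis. Hence the set of $r$ such that $r\rest\beta$ decides $r(\beta)$ is dense, and every member of $g$ has an extension in $g$ with this property.

Define $q$ with support $N\cap\alpha$ by letting $q(\beta)$ name $\bigcup g_\beta$ if $\beta$ is even, and $\bigcup g_\beta\cup\{\gamma\}$ if $\beta$ is odd. We show by induction on $\beta\le\alpha$ that $q\rest\beta$ is a condition below $r\rest\beta$ for all $r\in g$. This suffices, since $g$ meets the dense subset of $\Q$ determined by each $D_\xi$. The supports of members of $g$ are included in $N$, so only the step from some $\beta\in N\cap\alpha$ to $\beta+1$ needs an argument.

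The condition $q\rest\beta$ forces that $g_\beta$ is a directed subset of $\dot\Q_\beta$ which contains an extension of $r(\beta)$ for every $r\in g$. As $|g_\beta|\le\aleph_1$, we are done if $\beta$ is even. If $\beta$ is odd, then $\bigcup g_\beta$ is a closed subset of $\gamma$, and it is unbounded in $\gamma$ by genericity. It remains to show that $q\rest\beta\Vdash\gamma\notin E(\dot\A_\beta)$.

Suppose that $f:\gamma\to\gamma$ witnesses $\gamma\in E(\A_\beta)$ in an extension by $\P_\beta$ below $q\rest\beta$. Let $\eta<\omega_1$. The function $s_\eta=f\rest\bar e[\eta]$ is the restriction of some $c_\xi\in\A_\beta$, with $\xi<\gamma$, to a set in $N$. Hence $s_\eta\in N\cap\A_\beta$. There is $r\in g$ such that $r\rest\beta$ decides whether $s_\eta\in\dot\A_\beta$, and the decision is positive because $q\rest\beta\le r\rest\beta$. Therefore the sequence
\[
t_\eta=s_\eta\circ(\bar e\rest\eta)=(f\circ\bar e)\rest\eta
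\]
belongs to $N$, and some member of $g$ forces it into $\dot T_\beta$. Some member of $g$ also decides the value $n_\eta$ of the specializing function at this node. If $\eta<\eta'$, then $t_\eta\subsetneq t_{\eta'}$, and so $n_\eta\ne n_{\eta'}$ because $g$ is a filter. We have found an injection of $\omega_1$ into $\omega$ in a countably closed extension, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}]
Let $G$ be generic for $\P=\P_\delta$. Each $\P_\alpha$ with $\alpha<\delta$ has size less than $\delta$, and direct limits are taken at all points of cofinality at least $\omega_2$. So $\P$ is $\delta$-c.c. By Lemma~\ref{distributive}, $\omega_1$ and $\omega_2$ are preserved and $2^{\aleph_0}=\aleph_2$ in $V[G]$. The collapses ensure that $\delta=\omega_3$ there.

First let $\A\in V[G]$ be a small problem which $\gchoose$ does not win. By the chain condition it is presented at some odd stage $\beta<\delta$. She does not win it in $V[G\rest\beta]$ either: no new positions of the game are added later, so a winning strategy would remain winning. Hence a club disjoint from $E(\A)$ was added at stage $\beta$, and $\gcut$ wins by Lemma~\ref{cut-wins}. Thus all small problems are determined in $V[G]$.

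Now let $\A\in V[G]$ be any $\omega_1$-problem with at most $\aleph_2$ values. We may regard it as a problem on a cardinal $\chi$ with $\omega_2$ values. If $\chi\le\omega_1$, then it is determined by Lemma~\ref{basic}, so assume that $\chi\ge\omega_2$. Take $j:V\to M$ with critical point $\delta$, with $j(\delta)>\chi$, and with $M$ closed under sequences of length $\max(\chi,\delta)$. Then $j(\P)=\P*\dot{\mathbb R}$, where $\mathbb R$ is countably closed in $M[G]$ and hence in $V[G]$. Let $H$ be $\mathbb R$-generic over $V[G]$. Since supports in $\P$ are bounded in $\delta$, the embedding lifts to
\[
j:V[G]\to M[G][H].
\]

The models $V$, $V[G]$, $V[G][H]$ and $M[G][H]$ have the same countable sequences of ordinals. If $s$ is a countable partial function from $\chi$ to $\omega_2$, then $j(s)=s\circ(j\rest\chi)^{-1}$, and $j\rest\chi\in M$. It follows that $\A\in M[G][H]$, and that $j\rest\chi$ is an isomorphism between $\A$ and the restriction of $j(\A)$ to $j[\chi]$. In $M[G][H]$ we have $j(\delta)=\omega_3$ and so $|\chi|=\aleph_2$. Thus $\A$ is isomorphic there to a small problem, and by elementarity $\Gamma(\A)$ is determined in $M[G][H]$.

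If $\gcut$ wins it there, then he wins $\Gamma(j(\A))$ by playing inside $j[\chi]$. By elementarity he wins $\Gamma(\A)$ in $V[G]$. If $\gchoose$ wins it there, then her strategy is also winning in $V[G][H]$. By Lemma~\ref{basic}, $\A$ has a solution in a countably closed extension of $V[G][H]$. This is a countably closed extension of $V[G]$, so by the same lemma she wins in $V[G]$.
\end{proof}

\subsection{Further Consequences}

Martin's Axiom holds in the model of Theorem~\ref{wide}, because no subsets of $\omega_1$ were added to a model of $\PFA$. Rado's Conjecture is incompatible with Martin's Axiom for $\aleph_1$ dense sets \cite{Todorcevic}. So $\Det(\omega_1)$ alone does not imply it, in contrast with the statements of Theorem~\ref{global}.

We also obtain a structure theorem for small forcings.

\begin{corollary}
In the model of Theorem~\ref{wide}, every atomless complete Boolean algebra of density at most $\aleph_2$ which adds no subsets of $\omega_1$ has a countably closed dense subset.
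\end{corollary}

\begin{proof}
By Lemma~\ref{cut-loses} and determinacy, $\gchoose$ wins $\G^\candc_{<\omega_1}(\B)$ on such an algebra $\B$. She therefore wins Jech's game of length $\omega$ with a final meet. Veli\v{c}kovi\'c proved that for atomless complete algebras of density at most $2^{\aleph_0}$, this implies the existence of a countably closed dense subset \cite{Velickovic}.
\end{proof}

By Corollary~\ref{consequences}, determinacy at every successor implies $2^\tau\le\tau^{++}$ for all infinite $\tau$. Theorem~\ref{wide} shows that a single instance need not give more. We do not know whether the instances together do, that is, whether $\GCH$ can be dropped from the first clause of Theorem~\ref{global}.

\begin{question}
If $\Det(\lambda)$ holds for every uncountable successor cardinal $\lambda$, must $\GCH$ hold?
\end{question}

\end{document}
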